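# Diagonalization of the Interior Radon Transform and Closed Poncelet Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite Hilbert transform describes the interior problem of tomography one line at a time. Here we study the two-dimensional operator itself. Let $\Omega_1$ be the support of the object and $\Omega_2\Subset\Omega_1$ the region of interest, both smooth and strictly convex. The Radon transform is normalized to be an isometry, and $R_{\rm int}$ is its restriction to the lines meeting $\Omega_2$. We show that the spectral type of $R_{\rm int}^*R_{\rm int}$ is governed by the Poncelet map, which moves a point of $\partial\Omega_1$ along a chord tangent to $\partial\Omega_2$.

For an open dense set of pairs of domains this map is Morse–Smale. In that case the absolutely continuous spectrum is $[0,1]$ with infinite multiplicity, there is no singular continuous spectrum, and the eigenvalues in $(0,1)$ are discrete. Thus $R_{\rm int}$ has no complete system of singular functions, and we diagonalize it by generalized ones. If the rotation number is Diophantine, there is no absolutely continuous spectrum. Consequently, for almost every size of the region of interest, absolutely continuous spectrum is present if and only if there is a closed Poncelet polygon. The same results hold for the exterior transform.

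**Key words:** interior problem of tomography, Radon transform, finite Hilbert transform, Poncelet map, diagonalization

**AMS Subject Classifications:** 44A12, 44A15, 47A10, 35S05, 37E10.

## 1. Introduction

In the interior problem one knows the integrals of an object supported in $\Omega_1$ only over the lines that meet a smaller domain $\Omega_2$. The Gelfand–Graev formula reduces these data, on each line, to a finite Hilbert transform (FHT) between two sets. The spectrum of the FHT is discrete for separated intervals [KT12] and for overlapping ones [AK]. Katsevich and Tovbis [KT16] found that it becomes continuous when the intervals touch, and they diagonalized the FHT in that case; see also [BBKT]. For multi-intervals with disjoint interiors, Bertola, Katsevich and Tovbis [BKT] proved that the absolutely continuous multiplicity equals the number of points of contact.

Much less is known about the planar operator behind these problems. Singular value decompositions of the interior and exterior transforms were found for rotationally symmetric geometries, by separation of variables [LR, Ma, Q]. For general convex domains, Hägg [Ha] recently determined when the interior transform has a smooth null function. We know of no result on its spectral type without symmetry.

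The Hilbert transform is unitary, so the spectrum of the FHT measures the effect of truncation alone. To have the same property in the plane, we give the object $f$ the norm $\|Rf\|_{L^2}$, which is equivalent to its $H^{-1/2}$ norm. Then $R_{\rm int}^*R_{\rm int}f$ is the least squares reconstruction from the truncated data padded by zeros. The spectrum records which fractions of the energy of a sinogram can lie on the measured lines. (On $L^2(\Omega_1)$ the transform is compact simply because $R$ is smoothing. That normalization is not considered here.)

We show that the role of the points of contact is played by closed polygons inscribed in $\partial\Omega_1$ and circumscribed about $\partial\Omega_2$. If such polygons exist and are all hyperbolic, which is the generic situation, we determine the spectral type in $(0,1)$ and obtain unitary maps $U_1,U_2$ that turn the absolutely continuous part of $R_{\rm int}$ into a multiplication operator (Theorem 3.3). The generalized singular functions are locally square integrable away from the lines through the vertices of the polygons. If the rotation number is Diophantine, a substitute for the commuting differential operator of [KT16] exists, and it excludes absolutely continuous spectrum (Theorem 4.2). These two cases cover almost every dilate of any given region of interest (Theorem 5.2). We do not treat the remaining exceptional configurations, and we do not decide whether the spectrum is pure point in the Diophantine case.

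The link between Morse–Smale dynamics and continuous spectrum, and the use of escape functions, come from work on internal waves [CS, DZ, DWZ]; see [CL] for the Diophantine case. Those operators have smooth symbols in the interior, and their dynamics depends on the spectral parameter. Our operator is a product of projections with discontinuous symbols, and one circle map controls its whole spectrum in $(0,1)$. We also use the Koppelman–Pincus diagonalization [KP], Wiener–Hopf factorization at a boundary [E], Kato's theory of smooth operators [RS], and Guarneri's idea [G] that slow spreading forces singular spectrum.

Section 2 introduces the operator and a model for it. The generic and Diophantine cases occupy Sections 3 and 4, and Section 5 shows how often they occur. Three technical lemmas are proved in Sections 6 and 7.

## 2. The operator $K$ and the Poncelet map

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, $D_x=-i\partial_x$ and $\operatorname{Re}A=(A+A^*)/2$. The norm of $H^s$ is $\|\cdot\|_s$, and $\Psi^j$ denotes properly supported pseudodifferential operators with symbols in $S^j_{1,0}$. Their standard calculus [H] is used freely. Functions of lines are treated as half-densities, so that changes of coordinates are unitary.

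### 2.1. Chords

Let $\Omega_2\Subset\Omega_1\subset\mathbb R^2$ be bounded convex domains with $C^\infty$ boundaries of positive curvature. Let $Z$ be the space of oriented lines, with measure $d\theta\,dp/4\pi$. Reversal of orientation is denoted by $S$, and $g$ is *even* if $Sg=g$. By the Fourier slice theorem, $R^*R=|D|^{-1}$, and $R|D|R^*=1$ on even functions.

Let $\mathcal X$ consist of the $H^{-1/2}$ distributions supported in $\overline\Omega_1$, with norm $\|Rf\|$. Let $P$ project the even part of $L^2(Z)$ orthogonally onto $R\mathcal X$, and put $P^\perp=1-P$. Let $M$ be the set of lines meeting $\Omega_2$, let $Q=1_M$, and let $\mathcal Y$ be the even part of $L^2(M)$. Define
$$R_{\rm int}=QR:\mathcal X\to\mathcal Y,\qquad R_{\rm ext}=(1-Q)R,\qquad K=1-R_{\rm int}R_{\rm int}^*=QP^\perp Q .$$
By polar decomposition, the parts of $K$ and of $1-R_{\rm int}^*R_{\rm int}=R_{\rm ext}^*R_{\rm ext}$ with spectrum in $(0,1)$ are unitarily equivalent. It is therefore enough to study $K$.

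Identify $\partial\Omega_1$ with $\mathbb T$, counterclockwise. The lines meeting $\Omega_1$ form a cylinder $Z_1$. Its coordinates are the entry point $v$ and the exit point $u\in(v,v+2\pi)$, and $S$ interchanges them. The two tangents from $v$ to $\Omega_2$ end at $Tv$ and $T^{-1}v$. Here $T$ is an orientation preserving diffeomorphism, the *Poncelet map* (see [CGM]). Thus
$$M=\{Tv<u<T^{-1}v+2\pi\}.$$
Periodic orbits of $T$ are the closed Poncelet polygons. The map $T$ is *Morse–Smale* if it has periodic points and all their multipliers differ from 1.

A *fan* is a curve $v=\text{const}$ or $u=\text{const}$. Let $\alpha\in(-\pi/2,\pi/2)$ be the angle between a line and the inner normal at $v$, increasing with $u$, and let $m=\tan\alpha$. Let $y$ be the function that is affine in $m$ on each fan $v=\text{const}$, with $y=0$ at $u=Tv$ and $y=1$ at $u=T^{-1}v+2\pi$. Then $M=(0,1)_y\times\mathbb T_v$. Put $\rho=y(1-y)$.

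Let $\xi_u,\xi_v$ be dual to $u,v$. A covector at a line is conormal to the pencil through one point of that line. This point lies in $\Omega_1$ exactly when $\xi_u\xi_v<0$. It is the entry point on the sets $\Sigma^\pm=\{\xi_u=0,\ \pm\xi_v>0\}$.

### 2.2. A model for $K$

An operator *has order $j$* if it maps $H^s_{\rm comp}$ to $H^{s-j}_{\rm loc}$ for all $s$. Two operators are *microlocally equal* on a conic set if they agree, modulo smoothing operators, after composition on either side with any element of $\Psi^0$ microsupported in that set. In the coordinates $(y,v)$ put
$$C_\pm=e^{\pm i\alpha/2}\,1_{\pm D_y>0}\,e^{\mp i\alpha/2}.$$
This operator is microlocally 1 where $\pm\xi_u>0$ and 0 where $\pm\xi_u<0$. The commutator $[e^{iky},1_{\pm D_y>0}]$ involves only $y$-frequencies of size at most $|k|$. Fourier expansion of symbols in $y$ therefore shows that
$$D_y^a[A,C_\pm]D_y^b\ \text{ has order } j\quad\text{for } A\in\Psi^j,\ a,b\ge0. \tag{2.1}$$

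Choose $B_\pm\in\Psi^0$, microsupported in $\{\pm\xi_v>0\}$, with $\sum_\pm(B_\pm+SB_\pm S)=1$ modulo smoothing operators. Set
$$\Pi=\sum_\pm\,(C_\pm B_\pm+SC_\pm B_\pm S).$$
Then $\Pi$ is microlocally $C_\pm$ on $\{\pm\xi_v>0\}$ and $SC_\pm S$ on $\{\pm\xi_u>0\}$, and it is symmetric modulo smoothing operators. In particular it is 1 on the open cone $\xi_u\xi_v>0$ and 0 where $\xi_u\xi_v<0$. We call $\{\xi_u\xi_v\ge0\}$ the *closed cone*.

**Lemma 2.1.** *On even functions, and between any cutoffs in $C_c^\infty(Z_1)$,*
$$P^\perp=\Pi+E_1+E_2 .$$
*Here $E_2:H^{s-2}\to H^s$ for $0\le s\le2$, and $E_1=A+\sum_kA_k'\Pi A_k$ is a rapidly convergent series with $A,A_k\in\Psi^{-1}$ and $A_k'\in\Psi^0$.*

*If $\Phi,\Phi'$ are pseudodifferential, commute with $S$, and are microsupported in $\{\xi_u\xi_v<0\}$, then*
$$\Phi P^\perp:H^{-1}\to C^\infty,\qquad P^\perp\Phi:\mathcal E'\to H^1,\qquad \Phi P^\perp\Phi':\mathcal E'\to C^\infty. \tag{2.2}$$

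The proof is in Section 6. Fix $\delta=1/10$, and call an operator *negligible* if it maps $H^{-2\delta}$ to $H^{2\delta}$. Since $Q$ is bounded on $H^s$ for $|s|<1/2$, the operator $K-Q\Pi Q$ is negligible on even functions. From now on elements of $H^s(M)$ are even and are extended by zero.

### 2.3. Basic facts about the FHT

Let $H_\pm$ be the compression of $1_{\pm D_y>0}$ to $L^2(0,1)$. As in [KP], substitute $t=\ln\frac y{1-y}$ and $\tilde h=\sqrt\rho\,h$. The kernel of $H_+$ becomes $i/\big(4\pi\sinh\frac{t-t'+i0}2\big)$, so $H_\pm$ becomes the Fourier multiplier
$$\mu_\pm(s)=(1+e^{\mp2\pi s})^{-1}.$$
The function $1$ has transform $\pi/\cosh\pi s$. Hence its spectral measure is Lebesgue measure on $(0,1)$.

**Lemma 2.2.** *Let $I\subset(0,1)$ be compact and $0<\gamma<1/2$. Uniformly for $z$ in a complex neighbourhood of $I$:*

*(a) $\|h\|\le C\|\rho^{-\gamma}(H_\pm-z)h\|$ for all bounded $h$;*

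*(b) every $k\in C^1[0,1]$ equals $(H_\pm-z)h+c$, with a constant $c$ and $\|h\|_{2/5}+|c|\le C\|k\|_{C^1}$.*

*Proof.* In the strip $|\operatorname{Im}s|<1/2$ the function $\mu_\pm-z$ is holomorphic and has exactly one zero $s_z$, which is simple and close to $\mathbb R$. On the lines $\operatorname{Im}s=\pm\gamma$ it is bounded away from 0. Since $\rho\asymp e^{-|t|}$, Plancherel's theorem on these lines gives (a).

For (b), choose $c$ so that the transform of $k-c$ vanishes at $s_z$, and divide by $\mu_\pm-z$. This gives $h$ with $e^{\gamma'|t|}\tilde h\in H^1$ for $\gamma'=9/20$. The dyadic piece of $h$ on $\rho\asymp2^{-j}$ is $O(2^{-\gamma'j})$ in $L^2$ and $O(2^{(1-\gamma')j})$ in $H^1$. By interpolation the $H^{2/5}$ norms of the pieces are summable. ∎

## 3. Generic case

### 3.1. Integrals over fans

Let $\pi_+=1_{D_v\ge0}$ and $\pi_-=1_{D_v<0}$. For $h\in H^{2/5}(0,1)$ and a function $b$ on $\mathbb T$ put
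$$J_h^\pm b=e^{\pm i\alpha/2}h(y)\,(\pi_\pm b)(v),\qquad \mathcal F=(J_1^++J_1^-)^*.$$
Thus $\mathcal Fg$ is a weighted integral of $g$ over the fan with vertex $v$. These operators are bounded from $H^s$ to $H^s$ for $|s|\le2\delta$.

Let $(\xi,\eta)$ be dual to $(y,v)$. The part of $h\otimes b$ with frequencies $|\xi|\ge c|\eta|$ is bounded in $H^{1/5}$ by $C\|h\|_{2/5}\|b\|_{-1/5}$. So $J_h^\pm$ is microlocalized near $\Sigma^\pm$, up to a negligible operator. Since $\Pi=C_\pm$ there,
$$Q\Pi J_h^\pm-J^\pm_{H_\pm h}\ \text{ is negligible, with norm } O(\|h\|_{2/5}). \tag{3.1}$$

The next two lemmas hold for every $T$ and are proved in Section 7. The first says that $\mathcal Fg$ controls $g$.

**Lemma 3.1.** *Let $I\subset(0,1)$ be compact, $|s|\le\delta$ and $0<\gamma<1/2$. For $z$ in a complex neighbourhood of $I$, $g\in H^{-\delta}(M)$ and $f=(K-z)g$,*
$$\|g\|_{s-\gamma}\le C\big(\|\mathcal Fg\|_s+\|f\|_{\max(s,0)}+\|g\|_{-\delta}\big) \tag{3.2}$$
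*whenever the right side is finite. Moreover, if $f\in L^2$ and $\mathcal Fg$ is square integrable near $u_0$ and $v_0$, where $(u_0,v_0)\in M$, then $g$ is square integrable near $(u_0,v_0)$.*

The second says that $\mathcal Fg$ is transported by the Poncelet map. Let $\hat T(v,\eta)=(Tv,\eta/T'(v))$. Put $\kappa=\hat T^{-1}$ for $\eta>0$ and $\kappa=\hat T$ for $\eta<0$. Write $\Delta a=a\circ\kappa-a$.

**Lemma 3.2.** *Let $a\in S^0(T^*\mathbb T)$ be real and vanish near $\eta=0$. There is a bounded self-adjoint operator $A$ on $\mathcal Y$ such that*
$$-2\operatorname{Im}\langle Ag,Kg\rangle=\tfrac1\pi\operatorname{Re}\langle\operatorname{Op}(\Delta a)\mathcal Fg,\mathcal Fg\rangle+O(\|g\|_{-\delta}^2). \tag{3.3}$$
*If $a$ varies in a bounded subset of $S^r$, $0\le r\le\delta$, then the following hold uniformly: the remainder estimate, the bound for $A:H^s\to H^{s-r}$ with $|s|\le\delta$, and, when $a\le0$, the inequality $A\le C$.*

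*If $a$ is constant for large $|\eta|$, and $g\in H^{-\delta}(M)$ satisfies $Kg=\lambda g$ with $0<\lambda<1$, then (3.3) holds with zero on the left.*

### 3.2. Resolvent estimates

For the rest of this section $T$ is Morse–Smale. Choose the parameter $v$ so that $T'$ is constant along each periodic orbit. The map $\kappa$ acts on the two circles of rays in $T^*\mathbb T\setminus0$. Let $\mathcal A$ and $\mathcal R$ be its attracting and repelling periodic points. For some $\mu>1$ we have $|\eta|\circ\kappa\ge\mu|\eta|$ on a neighbourhood $U$ of $\mathcal A$, and $|\eta|\circ\kappa\le|\eta|/\mu$ near $\mathcal R$.

Let $\phi$ be a smooth nonincreasing function of the distance to $\mathcal R$, with small support and equal to 1 near $\mathcal R$. Then $0\le\phi\circ\kappa\le\phi$. Let $X=\operatorname{Op}(x)$, where $x$ is any real symbol of degree 0 that vanishes near $\mathcal A$ and equals 1 outside $U$. Backward orbits of points outside $\mathcal A$ converge to $\mathcal R$, so $\phi\circ\kappa^{-n}=1$ on $\operatorname{supp}x$ for some $n$.

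Fix $0<\epsilon\le\delta/4$ and a smooth nondecreasing $\beta$ with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. For small $\tau>0$ put
$$F_\tau(\eta)=\int_0^{|\eta|}t^{2\epsilon-1}\beta(t)\big(1-\beta(\tau t)\big)\,dt,\qquad \vartheta_\tau(\eta)=1-\beta(C_0\tau|\eta|),$$
with $C_0$ large. The symbols $F_\tau$ are bounded in $S^{2\epsilon}$, and each is nondecreasing in $|\eta|$ and eventually constant. For large $|\eta|$, uniformly in $\tau$,
$$\begin{aligned}
a_1&=-(\phi F_\tau)\circ\kappa^{-n}&&\text{satisfies}\quad\Delta a_1\ge c\,x^2\vartheta_\tau^2|\eta|^{2\epsilon},\\
a_2&=-\beta(|\eta|)|\eta|^{-2\epsilon}&&\text{satisfies}\quad\Delta a_2\ge(c-Cx^2)|\eta|^{-2\epsilon},\\
a_3&=F_\tau&&\text{satisfies}\quad\Delta a_3\ge(c\,\vartheta_\tau^2-Cx^2)|\eta|^{2\epsilon}.
\end{aligned}$$
The first line follows from $\phi F_\tau-(\phi F_\tau)\circ\kappa\ge\phi\,(F_\tau-F_\tau\circ\kappa)\ge0$. The other two follow from the expansion on $U$.

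Let $I\subset(0,1)$ be a compact interval, $\operatorname{Re}z\in I$, and let $\operatorname{Im}z\ge0$ be small. Let $g\in\mathcal Y$ and $f=(K-z)g\in H^{4\epsilon}$. For $a=a_1$ or $a_2$, the left side of (3.3) is
$$2\operatorname{Im}z\,\langle Ag,g\rangle-2\operatorname{Im}\langle Ag,f\rangle\le C\|f\|_{4\epsilon}\|g\|_{-2\epsilon},$$
because $A\le C$ and $\operatorname{Im}z\,\|g\|^2\le|\langle f,g\rangle|$. Apply the sharp Gårding inequality, whose errors are $O(\|g\|^2_{-\delta})$. Using $a_1$ with $\tau\to0$, and then $a_2$, we get
$$\|X\mathcal Fg\|_\epsilon^2+\|\mathcal Fg\|_{-\epsilon}^2\le C\big(\|f\|_{4\epsilon}\|g\|_{-2\epsilon}+\|g\|^2_{-\delta}\big).$$
Together with (3.2) for $s=-\epsilon$, $\gamma=\epsilon$, this gives
$$\|g\|_{-2\epsilon}+\|X\mathcal Fg\|_\epsilon\le C\big(\|f\|_{4\epsilon}+\|g\|_{-\delta}\big). \tag{3.4}$$

Next let $g\in H^{-\delta}(M)$ satisfy $Kg=\lambda g$ with $\lambda\in I$, and suppose $X\mathcal Fg\in H^\epsilon$. Use the last part of Lemma 3.2 with $a_3$ and let $\tau\to0$. This bounds $\|\mathcal Fg\|_\epsilon$. By (3.2) with $s=\epsilon$, $\gamma=\epsilon/2$,
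$$\|g\|_{\epsilon/2}\le C\big(\|X\mathcal Fg\|_\epsilon+\|g\|_{-\delta}\big). \tag{3.5}$$
In particular such a $g$ belongs to $\mathcal Y$.

By (3.4) and (3.5), every eigenfunction with eigenvalue in $I$ satisfies $\|g\|\le C\|g\|_{-\delta}$. An infinite orthonormal sequence tends to 0 in $H^{-\delta}$. So $I$ contains only finitely many eigenvalues, counted with multiplicity.

Suppose now that $I$ contains no eigenvalue. Then the term $\|g\|_{-\delta}$ can be dropped from (3.4). Otherwise there would be a sequence with left side equal to 1, with $f\to0$ in $H^{4\epsilon}$ and $z\to\lambda\in I$. A subsequence would converge in $H^{-\delta}$, and its limit would be nonzero by (3.4). By (3.5) that limit would be an eigenfunction, which is impossible.

Likewise, (3.5) shows that two weak limit points of $(K-z)^{-1}f$, as $z\to\lambda$ with $\operatorname{Im}z>0$, coincide. By compactness of the Sobolev embeddings, $(K-z)^{-1}:H^s\to H^{-s}$ extends continuously to $I$ for every small $s>0$. The lower half-plane is handled by complex conjugation, since $K$ is real. By Stone's formula the spectrum in $I$ is purely absolutely continuous.

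The limits $g=(K-\lambda-i0)^{-1}f$ still satisfy $X\mathcal Fg\in H^\epsilon$ for every admissible $X$. By the last part of Lemma 3.1, $g$ is square integrable near every line of $M$ whose endpoints are not periodic. The same holds for $\lambda-i0$.

### 3.3. Multiplicity and diagonalization

Let $\mathsf E$ be the spectral measure of $K$, and let $I$ contain no eigenvalue. Choose a real $\phi_0\in C^\infty(\mathbb T)$ that equals 1 on some arc and is supported where $\phi-\phi\circ\kappa>0$ on the circle $\eta>0$. Put $G=\phi_0\pi_+\mathcal F$. Lemma 3.2 with $a=-\phi\,\beta(|\eta|)$ gives, for $g_t=e^{-itK}g$,
$$\|Gg_t\|^2\le C\tfrac d{dt}\langle Ag_t,g_t\rangle+C\|g_t\|^2_{-\delta}.$$
For $g=\mathsf E(I)g$, the resolvent bound implies $\int\|g_t\|_{-\delta}^2dt\le C\|g\|^2$ [RS, Theorem XIII.30]. Hence $\int\|Gg_t\|^2dt\le C\|g\|^2$. By Kato's characterization of this property [RS, Theorem XIII.25],
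$$\|\mathsf E(B)G^*b\|^2\le C_1|B|\,\|b\|^2\quad\text{for all Borel sets } B\subset I. \tag{3.6}$$

We have $G^*=\frac12(1+S)J_1^+\phi_0$. The operator $(J_1^+)^*SJ_h^+$ is compact, because $\Sigma^+$ and $S\Sigma^+$ are disjoint. So (3.1) and $\langle H_+^k1,1\rangle=1/(k+1)$ give
$$GK^kG^*=\frac{\phi_0\pi_+\phi_0}{2(k+1)}+\text{compact},\qquad k\ge0.$$
Take orthonormal $b_1,\dots,b_N$ supported where $\phi_0=1$, and put $g_{j,l}=G^*(e^{ilv}b_j)$. As $l\to+\infty$, the moments of the spectral measure of $g_{j,l}$ converge to those of $\frac12d\lambda$ on $(0,1)$. The densities are bounded on $I$ by (3.6). Hence $\|\mathsf E(B)g_{j,l}\|^2\to|B|/2$ for every Borel set $B\subset I$.

Suppose the spectral multiplicity is at most $k$ on $B$. The density of the matrix measure $\langle\mathsf E(\cdot)g_{i,l},g_{j,l}\rangle$ then has rank at most $k$ on $B$, and norm at most $C_1$ by (3.6). Integrating its trace gives $N|B|/2\le C_1k|B|$ for all $N$. So $|B|=0$, and the multiplicity is infinite almost everywhere.

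Finally let $\mathsf E'(\lambda)=\frac1{2\pi i}\big[(K-\lambda-i0)^{-1}-(K-\lambda+i0)^{-1}\big]$. Take a sequence of even functions in $C_c^\infty(M)$ that is dense in each $H^s(M)$, $0\le s\le\delta$. Apply the Gram–Schmidt process for the form $\langle\mathsf E'(\lambda)\cdot,\cdot\rangle$, omitting null vectors, and then apply $\mathsf E'(\lambda)$. This produces solutions $\varphi_j(\lambda)$ of $K\varphi=\lambda\varphi$, measurable in $\lambda$, that give the spectral representation. We have proved the following theorem, in which the subscript "ac" denotes the absolutely continuous subspace of $R_{\rm int}^*R_{\rm int}$ or of $K$.

**Theorem 3.3.** *Suppose that the Poncelet map is Morse–Smale.*

1. *The eigenvalues of $K$ in $(0,1)$ have finite multiplicity and can accumulate only at 0 and 1. There is no singular continuous spectrum.*
2. *For every $0<s\le\delta$, the limits $(K-\lambda\mp i0)^{-1}:H^s(M)\to H^{-s}(M)$ exist and are continuous in $\lambda\in(0,1)$ away from the eigenvalues.*
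3. *The absolutely continuous spectrum is $[0,1]$, with infinite multiplicity almost everywhere. There are unitary maps $U_1:\mathcal X_{\rm ac}\to L^2((0,1);\ell^2)$ and $U_2:\mathcal Y_{\rm ac}\to L^2((0,1);\ell^2)$ such that*
$$U_2R_{\rm int}U_1^*=\sqrt{1-\lambda},\qquad U_1R_{\rm ext}^*R_{\rm ext}U_1^*=\lambda .$$
4. *One has $(U_2g)_j(\lambda)=\langle g,\varphi_j(\lambda)\rangle$, initially for $g\in H^\delta(M)$ and with $U_2$ extended by zero on $\mathcal Y_{\rm ac}^\perp$. The functions $\varphi_j(\lambda)$ lie in $H^{-s}(M)$ for all $s>0$. They are square integrable near every line of $M$ that passes through no vertex of a closed Poncelet polygon.*

Here $U_1$ is $U_2$ composed with the partial isometry in the polar decomposition of $R_{\rm int}$.

## 4. Diophantine case

Suppose that the rotation number $\omega$ of $T$ is Diophantine, that is, $|\omega/2\pi-p/q|\ge cq^{-N}$ for some $c,N>0$ and all fractions $p/q$. By the Herman–Yoccoz theorem [Y], $T$ is $C^\infty$ conjugate to a rotation. We may therefore assume $Tv=v+\omega$, so that $M=\{\omega<u-v<2\pi-\omega\}$.

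In this section $X=\partial_u+\partial_v$, $D_X=-iX$, $\eta=\xi_u+\xi_v$, and $p^S=p\circ S$ for a function $p$. The operator $D_X^{-1}$ is set to zero on the zero mode.

### 4.1. An almost commuting operator

For real $k,c\in C^\infty(\mathbb T)$, to be chosen, consider the vector field $Y=\partial_v+k(v)\rho\,\partial_y$ in the coordinates $(y,v)$. In the coordinates $(u,v)$,
$$Y=X+p\,\partial_u,\qquad p=(k\rho-Xy)/y_u ,$$
and $p=0$ on $\partial M$. Since $\rho$ is quadratic, $\operatorname{Re}(\rho D_y)$ commutes with the Hilbert transform in $y$. Hence
$$L_\pm=e^{\pm i\alpha/2}\big(D_v+k(v)\operatorname{Re}(\rho D_y)\pm c(v)\big)e^{\mp i\alpha/2},$$
written in the coordinates $(y,v)$, commutes with $C_\pm$. Its principal symbol is $\eta+p\xi_u$. Its subprincipal symbol is $\pm e$, where $e=c-Y\alpha/2$.

We want
$$p-p^S=O(\rho^2),\qquad e-e^S=O(\rho). \tag{4.1}$$
By symmetry it suffices to arrange this at $y=0$. We have $\partial_up=k-X\ln y_u$ at $y=0$ and $\partial_up=-k-X\ln y_u$ at $y=1$. Also $Xp=0$ on $\partial M$. So (4.1) is equivalent to the equations
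$$k(v)-k(v+\omega)=X\big(\ln y_u+(\ln y_u)^S\big),\qquad c(v)-c(v+\omega)=\tfrac12X(\alpha-\alpha^S)$$
on the circle $u=v+\omega$. The right sides are derivatives along this circle, so they have mean zero. As $\omega$ is Diophantine, Fourier series give smooth solutions.

In the coordinates $(u,v)$ define
$$L_0=D_X+\operatorname{Re}\Big[D_u\,p\,D_vD_X^{-1}+D_u^2(p^S-p)D_vD_X^{-2}+\big(e+(e^S-e)D_uD_X^{-1}\big)\operatorname{sgn}D_X\Big].$$
Functions of $D_X$ commute with $Q$. By (4.1) and $p|_{\partial M}=0$, each distribution on $\partial M$ produced by differentiating $Q$ is annihilated by a coefficient. Thus $L_0Q=QL_0$ on smooth functions.

Where $\eta\ne0$, the operator $L_0$ is microlocally in $\Psi^1$. Its principal and subprincipal symbols are
$$\eta+\xi_u\xi_v\,(p\xi_v+p^S\xi_u)/\eta^2,\qquad (e\xi_v+e^S\xi_u)/|\eta|. \tag{4.2}$$
Indeed, the ordering of the factors contributes only imaginary subprincipal terms, and $\operatorname{Re}$ removes them. Both symbols are invariant under $S$.

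On the closed cone over $\overline M$, the principal symbol equals $\eta$ wherever $\xi_u\xi_v=0$ and over $\partial M$. Let $L_1\in\Psi^1$ be symmetric, microsupported in the open cone, with kernel compactly supported in $M\times M$. We can choose $L_1$ so that
$$L=\tfrac12\big(L_0+L_1+S(L_0+L_1)S\big)$$
is elliptic on the closed cone over $\overline M$. This operator is symmetric and commutes with $S$ and $Q$.

Let $\mathcal W$ be the space of even $H^1_{\rm loc}(Z_1)$ functions whose wave front set lies in the closed cone.

**Lemma 4.1.** *The commutator $E=[L,P^\perp]$ maps $\mathcal Y$ continuously into $\mathcal W$.*

*Proof.* Split $L=L'+L''$ by a conic frequency cutoff near $\eta=0$. Then $L'\in\Psi^1$. Modulo smoothing operators, $L''=\Phi L''\Phi$ with $\Phi$ as in (2.2).

By (4.2), near $\Sigma^\pm$ we have
$$L'-L_\pm=D_yA_1D_y+A_2D_y+A_3,\qquad A_j\in\Psi^{-1}.$$
So $[L',\Pi]$ has order $-1$ there by (2.1), and also near $S\Sigma^\pm$ by symmetry. Elsewhere $\Pi$ is microlocally 0 or 1. Thus $[L',\Pi]$ has order $-1$. By the Leibniz rule, so does $[L',E_1]$. Both $L'E_2$ and $E_2L'$ map $L^2$ to $H^1$.

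By (2.2), $[L'',P^\perp]$ maps $L^2$ to $H^1$. Also by (2.2), $\Phi E$ maps $L^2$ to $C^\infty$ for every $\Phi$ of that kind. ∎

### 4.2. Absence of absolutely continuous spectrum

Let $L_M$ be the closure in $\mathcal Y$ of $L$ on functions $Qw$ with $w$ smooth and even. It is symmetric. By mollification, $Qw\in\operatorname{Dom}L_M$ and $L_MQw=QLw$ for all $w\in\mathcal W$.

Let $g\in\operatorname{Dom}L_M$. Then $LP^\perp g=P^\perp L_Mg+Eg$ is in $L^2_{\rm loc}$. Ellipticity and (2.2) give $\chi P^\perp g\in\mathcal W$ for a fixed even cutoff $\chi$ equal to 1 near $\overline M$, and
$$\|\chi P^\perp g\|_1\le C(\|L_Mg\|+\|g\|). \tag{4.3}$$
It follows that $K$ is bounded on $\operatorname{Dom}L_M$, with $L_MK-KL_M=QE$. For $g_t=e^{-itK}g$, Lemma 4.1 now gives
$$\tfrac d{dt}\|L_Mg_t\|^2=2\operatorname{Im}\langle QEg_t,L_Mg_t\rangle=2\operatorname{Im}\langle QLEg_t,g_t\rangle=O(\|g\|^2).$$
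By (4.3), $w_t=\chi P^\perp g_t$ satisfies $\|w_t\|_1\le C_g\sqrt{1+t}$ for $t\ge0$.

Regard $M$ as a subset of the torus $\mathbb T^2_{u,v}$, and let $\Theta_N$ project onto the frequencies $|\zeta|\le N$. Let $F=K(1-K)$, extended by zero on $\mathcal Y^\perp$. The Hilbert–Schmidt norm satisfies
$$\|F\Theta_N\|_{HS}^2=o(N^2). \tag{4.4}$$
To see this, let $e_\zeta$ be the Fourier basis, and let $\zeta\to\infty$ in a closed cone that avoids the axes. Then $Qe_\zeta$ is uniformly approximated in $L^2$ by $\psi e_\zeta$ with $\psi\in C_c^\infty(M)$. On $\psi e_\zeta$ the operator $\Pi$ acts asymptotically as 0 or as 1. Hence $\|Fe_\zeta\|\to0$. The other lattice points form an arbitrarily small proportion, and (4.4) follows.

Let $g'\in\mathcal Y$ have an absolutely continuous spectral measure with bounded density, and put $g'_t=e^{-itK}g'$. Plancherel's theorem in $t$, applied to each $e_\zeta$, gives
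$$\int\|\Theta_NFg'_t\|^2dt\le C\|F\Theta_N\|^2_{HS}.$$
For $0\le t\le t_0$ and $t_0\ge1$,
$$|\langle FKg,g'\rangle|=|\langle w_t,Fg'_t\rangle|\le\|g\|\,\|\Theta_NFg'_t\|+C\sqrt{t_0}/N .$$
Take $N=n\sqrt{t_0}$, average over $t\in[0,t_0]$, and let $t_0\to\infty$. By (4.4) we get $|\langle FKg,g'\rangle|\le C/n$ for every $n$. Since $\operatorname{Dom}L_M$ is dense, $K^2(1-K)g'=0$, and so $g'=0$. Such vectors are dense in $\mathcal Y_{\rm ac}$. This proves the following.

**Theorem 4.2.** *If the rotation number of the Poncelet map is Diophantine, then $K$, $R_{\rm int}^*R_{\rm int}$ and $R_{\rm ext}^*R_{\rm ext}$ have no absolutely continuous spectrum.*

**Remark 4.3.** For concentric discs, $D_X$ commutes with $K$ exactly. On each of its eigenspaces $K$ is compact by Lemma 2.1, since $\Pi=0$ near $\eta=0$. The spectrum is then pure point. By Proposition 5.1 below, an arbitrarily small perturbation of either disc can create absolutely continuous spectrum filling $[0,1]$.

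## 5. Occurrence of the two cases

**Proposition 5.1.** *With either domain fixed, the Poncelet map is Morse–Smale for a $C^\infty$ open and dense set of choices of the other.*

*Proof.* Morse–Smale maps are open and dense among $C^\infty$ circle diffeomorphisms [MS, Chapter I]. So it suffices to realize every $\tilde T$ close to $T$ by a nearby domain.

The chords from $v$ to $\tilde Tv$ form a curve in $Z$ close to the graph $p=h(\theta)$ of the support function of $\Omega_2$. This curve is the graph of a function $\tilde h$ with $\tilde h+\tilde h''>0$. It therefore consists of the tangents to a domain close to $\Omega_2$.

If $\Omega_2$ is fixed, regard $T$ as a map of its tangents. The points where each tangent meets its image under $\tilde T$ trace a curve close to $\partial\Omega_1$. ∎

Now assume $0\in\Omega_2$, and let $T_\tau$ be the Poncelet map of $(\Omega_1,\tau\Omega_2)$ for $0<\tau\le1$. Then $\partial_\tau T_\tau<0$. The equation $T_\tau^qv=v+2\pi p$ defines $\tau$ as a smooth function of $v$, and the nonhyperbolic solutions are its critical points. By Sard's theorem, for almost every $\tau$ the map $T_\tau$ is Morse–Smale or has no periodic point.

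The rotation number $\omega(\tau)$ is continuous and monotone. Matsumoto [Mt] proved that, for a smooth circle diffeomorphism $f$ with irrational rotation number,
$$\limsup_{t\to0}\frac{\operatorname{rot}(f+t)-\operatorname{rot}(f)}{t}\ge1.$$
Comparing $T_{\tau'}$ with $T_\tau+c(\tau-\tau')$ for a small $c>0$, we see that $\omega'(\tau)\neq0$ whenever this derivative exists and $\omega(\tau)/2\pi$ is irrational.

The irrational non-Diophantine rotation numbers form a null set. The derivative of a monotone function vanishes almost everywhere on the preimage of a null set. Hence that preimage is itself null, and we obtain the final result.

**Theorem 5.2.** *For almost every $\tau\in(0,1]$, the interior transform for the pair $(\Omega_1,\tau\Omega_2)$ has absolutely continuous spectrum if and only if the pair admits a closed Poncelet polygon. For those $\tau$ that admit one, all conclusions of Theorem 3.3 hold.*

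## 6. Validity of the model

Here we prove Lemma 2.1.

### 6.1. A parametrix for $P$

Let $\varphi$ map the half-cylinder $\{x_1\ge0,\ x_2\in\mathbb T\}$ conformally onto $\overline\Omega_1$ minus an interior point. It is smooth up to the boundary, with $\varphi'\ne0$. The lemma does not depend on the boundary parameter, so we take $v=x_2$.

In a collar of the boundary, represent objects by $|\varphi'|^{3/2}f\circ\varphi$ and their potentials by $|\varphi'|^{1/2}(Nf)\circ\varphi$, where $N=|D|^{-1}$. The kernel of $N$ becomes $1/(2\pi|x-x'|)$ times a smooth symmetric function equal to 1 on the diagonal. That function is $1+O(|x-x'|^2)$. Hence $N=\langle D_x\rangle^{-1}$ modulo $\Psi^{-3}$ in the collar.

Let $\Lambda(\xi)=(\langle\xi_2\rangle+i\xi_1)^{1/2}$, so that $|\Lambda|^2=\langle\xi\rangle$. Put $G_1=\Lambda(D)1_{x_1>0}\Lambda(D)^*$. By the Paley–Wiener theorem, $\Lambda(D)^{\pm1}$ preserves support in $x_1\ge0$. So $G_1w$ is supported there and depends only on $w|_{x_1>0}$. Also $G_1\langle D_x\rangle^{-1}f=f$ for $f\in H^{-1/2}$ supported in $x_1\ge0$. The operator $G_1$ maps $H^{1/2}$ to $H^{-1/2}$ and commutes with $D_{x_2}$.

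Take real cutoffs with $\psi_0^2+\psi_1^2=1$, where $\psi_0\in C_c^\infty(\Omega_1)$ and $\psi_1|_{\Omega_1}$ is supported in a thin collar. Define the symmetric operator
$$G=\psi_1G_1\psi_1+\psi_0|D|\psi_0 ,$$
which maps $H^{1/2}_{\rm loc}$ into $\mathcal X$. For $f\in\mathcal X$, the distribution $|D|\psi_1Nf$ is the sum of a smooth function and an element of $\mathcal X$ supported in the collar. Therefore
$$G_1\psi_1Nf-|D|\psi_1Nf\in\langle D_{x_2}\rangle^{-2}H^{-1/2}$$
in the collar. Moreover, $\psi_1|D|\psi_1+\psi_0|D|\psi_0-|D|$ is a sum of double commutators, of order $-1$. Thus
$$(GN-1)f\in H^{3/2}_{\rm comp}+\psi_1\langle D_{x_2}\rangle^{-2}H^{-1/2}. \tag{6.1}$$

Fix an even $\chi\in C_c^\infty(Z_1)$. The lines in its support cross $\partial\Omega_1$ transversally. For a thin collar, $\chi R\psi_1$ is therefore smoothing on a conic neighbourhood of $\xi_2=0$. So $\chi R$ maps the space in (6.1) into $H^2$.

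The operator $E_2=P-RGR^*$ is self-adjoint and vanishes on $(R\mathcal X)^\perp$. On $R\mathcal X$ it is given by $E_2Rf=R(1-GN)f$. Hence $\chi E_2:L^2\to H^2$. By duality and interpolation, $\chi E_2\chi:H^{s-2}\to H^s$ for $0\le s\le2$.

### 6.2. The kernel of $RGR^*$

On even functions $R\psi_0|D|\psi_0R^*$ is pseudodifferential. By Egorov's theorem its principal symbol is $\psi_0^2$, evaluated at the point determined by the covector.

The remaining part of $\chi RGR^*\chi$ is $F1_{x_1>0}F^*$, where $F=\chi R\psi_1\Lambda(D)$. As $\chi R\psi_1$ is smoothing near $\xi_2=0$, we may treat $\Lambda$ as a classical symbol. Each line crosses the collar twice, so $F=F_0+SF_0$, where $F_0$ comes from the crossing at $v$. On even functions,
$$F1_{x_1>0}F^*=W+SWS,\qquad W=2F_01_{x_1>0}F_0^*.$$

The crossing at $v$ has the equation $v=V(x,m)=x_2+mx_1+O(x_1^2)$. At $x_1=0$, up to factors depending on $v$ alone:

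- the measure on lines is $\langle m\rangle^{-3}dm\,dv$;
- arclength along the line is $\langle m\rangle dx_1$;
- $\Lambda(\eta\nabla_xV)$ has leading part $|\eta|^{1/2}\langle m\rangle^{1/2}e^{\pm i\alpha/2}$ for $\pm\eta>0$.

The powers of $\langle m\rangle$ cancel in the half-density. So, modulo a smoothing operator,
$$F_0f(m,v)=\chi\iint e^{i\eta(v-V(x,m))}a(x,m,\eta)f(x)\,dx\,d\eta ,$$
where $a$ is classical of order $1/2$, with leading part $c(x_2)|\eta|^{1/2}e^{\pm i\alpha/2}$ at $x_1=0$.

In the kernel of $W$, fix $x_1,m,m'$ and integrate over $x_2$ and the second frequency variable. This is a composition of one-dimensional pseudodifferential operators and changes of variable. It leaves the phase $\eta(v-v'')$, where $(m,v'')$ is the line that meets $(m',v')$ at depth $x_1$. We have $v''-v'=(m-m')x_1b$, with $b$ smooth and $b=1$ at $x_1=0$. Substitute $\xi=-\eta x_1b$ for $x_1>0$. Apart from the two cutoffs $\chi$, the kernel becomes
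$$\frac1{(2\pi)^2}\iint_{\xi\eta<0}e^{i\xi(m-m')+i\eta(v-v')}c(m,m',v',\xi,\eta)\,d\xi\,d\eta. \tag{6.2}$$
Here $c$ is classical of order 0, smooth up to $\xi=0$, and supported where $|\xi/\eta|$ is small.

Let $c_0$ be the leading part of $c$. For $m=m'$ it equals $\psi_1^2$, by Egorov's theorem in the region $\xi\eta<0$. For $\xi=0$ it is $e^{\pm i(\alpha-\alpha')/2}$ times a factor independent of $m,m'$, and this factor must then be 1. Hence
$$c_0=e^{\pm i(\alpha-\alpha')/2}\big(\psi_1^2+(m-m')(\xi/\eta)\,c_1\big)$$
with $c_1$ smooth and homogeneous of degree 0.

In the second term integrate by parts in $\xi$. The factor $\xi$ removes the boundary term, and we get a kernel of the form (6.2) with an amplitude of order $-1$. Expanding such an amplitude in a Fourier series in $m$ puts the operator in the form allowed for $E_1$.

Up to terms of that form, the first term gives $(1-\Pi)B$, where $B\in\Psi^0$ has principal symbol $\psi_1^2$ and is microsupported near $\Sigma^\pm$. We add the mirror term and the term with $\psi_0$, and use $\psi_0^2+\psi_1^2=1$. The result is $RGR^*=1-\Pi-E_1$ between the cutoffs. After changing the sign of $E_2$, this is the asserted decomposition.

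It remains to prove (2.2). For $\Phi$ as there, $\Phi=R\psi|D|R^*\Phi$ modulo a smoothing operator, with a suitable $\psi\in C_c^\infty(\Omega_1)$. Since $P^\perp R\psi=0$, the operator $P^\perp\Phi$ maps $\mathcal E'$ to $L^2$. By duality $\Phi P^\perp$ maps $L^2$ to $C^\infty$, and so $\Phi P^\perp P^\perp\Phi'$ is smoothing. The decomposition shows that $P^\perp$ is locally bounded on $H^{-2}$. Interpolation gives the first property in (2.2), and duality gives the second. ∎

## 7. Validity of the estimates by fan integrals

### 7.1. Proof of Lemma 3.1

Let $\mathcal N$ be the bracket on the right of (3.2).

**Step 1: other weights.** For $k\in C^1[0,1]$, write $k=(H_\pm-\bar z)h+c$ by Lemma 2.2(b). Taking adjoints in (3.1) gives
$$(J_k^\pm)^*g=\bar c\,\pi_\pm\mathcal Fg+(J_h^\pm)^*f+O_{H^\delta}(\|k\|_{C^1}\|g\|_{-\delta}).$$
Now let $k$ be any smooth function on $\overline M$, and expand $ke^{\pm i\alpha/2}$ in a Fourier series in $v$. The commutators $[\pi_\pm,e^{inv}]$ are smoothing, with bounds polynomial in $n$. We obtain
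$$\int_0^1kg\,dy=\sum_\pm c_\pm(v)\,\pi_\pm\mathcal Fg+O_{H^s}(\|f\|_s+\|g\|_{-\delta}), \tag{7.1}$$
with smooth $c_\pm$. All bounds involve finitely many derivatives of $k$. Thus every smoothly weighted fan integral of $g$ is $O(\mathcal N)$ in $H^s(\mathbb T)$. Since $g$ is even, this includes the fans $u=\text{const}$.

**Step 2: the boundary of $M$.** Use the coordinates $r=T^{-1}u-v$ and $v$, which embed $Z_1$ in $\mathbb R\times\mathbb T$. Let $(\xi,\eta)$ now be dual to $(r,v)$. The open cone is $0<\xi/\eta<1$. Its Fourier projection is
$$\Pi_0=\sum_\pm\pi_\pm(C'_\pm+C''_\pm-1),\qquad C'_\pm=1_{\pm\xi>0},\quad C''_\pm=1_{\pm(\eta-\xi)>0}.$$
The operators $C'_\pm$ and $C''_\pm$ act along $v=\text{const}$ and $u=\text{const}$, respectively.

For $\psi\in C_c^\infty(Z_1)$, a comparison on the four half-planes $\pm\xi_u>0$, $\pm\xi_v>0$ shows that
$$\psi\Pi=\sum_\pm\pi_\pm\psi(C_\pm+SC_\pm S-1)$$
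modulo a smoothing operator. So, up to a smooth compactly supported term,
$$e:=(\Pi_0\psi-\psi\Pi)g=\sum_\pm\pi_\pm\big[(C'_\pm\psi-\psi C_\pm)+(C''_\pm\psi-\psi SC_\pm S)\big]g .$$
In each round bracket the two Cauchy kernels have the same singularity. Their difference is a smooth kernel along fans, which is $O(1/\langle r\rangle)$ with all its derivatives. By Step 1,
$$\|e(r,\cdot)\|_{H^s(\mathbb T)}\le C\mathcal N/\langle r\rangle,\qquad\|Qe\|_s\le C\mathcal N. \tag{7.2}$$

Choose $\psi$ with $\psi+S\psi=1$ on $M$ and $\psi=0$ on a neighbourhood of $\{y\ge1\}$. Then $1_{r>0}\psi=Q\psi$. With $w=\Pi_0\psi g$, the equation $(K-z)g=f$ gives
$$1_{r>0}w-z\psi g=k,\qquad k=\psi f+1_{r>0}e+O_{H^\delta}(\|g\|_{-\delta}), \tag{7.3}$$
where the last term is supported in $\overline M$. As $\gamma<1/2$, (7.2) implies $\|\langle r\rangle^\gamma\langle D_v\rangle^sk\|\le C\mathcal N$.

Apply $\Pi_0$ to (7.3), fix $\eta\ne0$, and use the variable $\xi/\eta\in(0,1)$. The equation becomes $(H_\mp-z)\hat w=\hat k$ for $\pm\eta>0$. The function $\hat w(\cdot,\eta)$ is bounded, since $\psi g$ has compact support. Lemma 2.2(a) and Hardy's inequality $\||\xi|^{-\gamma}\hat k\|\le C\||r|^\gamma k\|$ give
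$$\|\hat w(\cdot,\eta)\|\le C|\eta|^\gamma\big\|(|\xi|^{-\gamma}+|\xi-\eta|^{-\gamma})\hat k(\cdot,\eta)\big\|\le C|\eta|^\gamma\big\||r|^\gamma k_\eta\big\|,$$
where $k_\eta$ is the Fourier coefficient of $k$ in $v$. On the support of $\hat w$ we have $|\xi|\le|\eta|$. Summing over $\eta$ therefore gives $\|w\|_{s-\gamma}\le C\mathcal N$. Finally, $z\psi g=Q(w-k)$ and $g=(1+S)\psi g$. This proves (3.2).

For the local statement, take $\psi\in C_c^\infty(M)$ supported near $(u_0,v_0)$. Then $e$ involves only fans with vertices near $u_0$ or $v_0$, so $e\in L^2$ by (7.1). Hence $(\Pi_0-z)\psi g\in L^2$. Since $\Pi_0$ is a projection and $z\ne0,1$, we get $\psi g\in L^2$. ∎

### 7.2. Proof of Lemma 3.2

Put $a_0=a$ for $\eta>0$, $a_0=a\circ\kappa$ for $\eta<0$, and $a_1=a_0\circ\hat T^{-1}$. Then $\operatorname{sgn}\eta\,(a_1-a_0)=\Delta a$.

Foliate a neighbourhood of $\overline M$ by the circles
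$$u=(1-t)Tv+t(T^{-1}v+2\pi),$$
which are increasing graphs. Let $\eta_t$ be dual to $v$ in the coordinates $(t,v)$. It does not vanish on the closed cone, and it equals $\xi_v$ on $\Sigma^\pm$. Define
$$\sigma=(1-y)a_0(v,\eta_t)+y\,a_1(v,\eta_t),\qquad A^0=\operatorname{Re}\sigma(t,v,D_v).$$
The operator $A^0$ acts on each circle, so it commutes with $Q$. It is microlocally in $\Psi^r$ where $\eta_t\ne0$. The definition of $a_1$ gives $\sigma\circ S=\sigma$ over $\partial M$.

Let $\phi_1=1-\phi_2^2$ be a conic cutoff, with $0\le\phi_2\le1$, supported near $S\Sigma^\pm$ and equal to 1 in a smaller neighbourhood. Set
$$\tilde A=A^0+\operatorname{Re}\operatorname{Op}\big(\phi_1(\sigma\circ S-\sigma)\big),$$
and let $A$ be the compression of $\tilde A$ to $\mathcal Y$. The construction is linear in $a_0$, and $a_0=1$ gives $A=1$. The Sobolev bounds for $A$ are clear.

**The commutator with $Q$.** Modulo $\Psi^{r-1}$ we have $\tilde A-A^0=\rho A^1$ with $A^1\in\Psi^r$, and
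$$[Q,\rho A^1]=[Q\rho,A^1]+[A^1,\rho]Q .$$
The function $Q\rho$ is Lipschitz. By Calderón's commutator estimate [T, §3.6], its commutator with $A^1$ maps $H^s$ to $H^{s+1-r}$ for $r-1\le s\le0$. So $[Q,\tilde A]$ is negligible. Since $K-Q\Pi Q$ is negligible too,
$$-2\operatorname{Im}\langle Ag,Kg\rangle=\operatorname{Re}\langle i[\Pi,\tilde A]g,g\rangle+O(\|g\|^2_{-\delta}).$$

**The commutator with $\Pi$.** It is smoothing away from $\Sigma^\pm$ and $S\Sigma^\pm$. Near $\Sigma^\pm$, in the coordinates $(y,v)$,
$$\tilde A=e^{\pm i\alpha/2}\big[a_0(v,D_v)+y\,(a_1-a_0)(v,D_v)\big]e^{\mp i\alpha/2}+A'D_y+A'',$$
with $A',A''\in\Psi^{r-1}$. By (2.1), the last two terms contribute an operator of order $r-1$. The commutator $i[1_{\pm D_y>0},y]$ has the constant kernel $\pm1/2\pi$. So $\Sigma^+$ and $\Sigma^-$ together contribute
$$\tfrac1{2\pi}\operatorname{Re}\langle\operatorname{Op}(\Delta a)\mathcal Fg,\mathcal Fg\rangle+O(\|g\|_{-\delta}^2).$$
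Near $S\Sigma^\pm$ the symbol of $\tilde A$ is $\sigma\circ S$. As $g$ is even, these sets contribute the same amount. This proves (3.3), with bounds depending only on $S^r$ seminorms of $a$.

**The upper bound.** Let $a\le0$. Up to a bounded operator,
$$\tilde A=\operatorname{Op}(\phi_2)^*A^0\operatorname{Op}(\phi_2)+\operatorname{Op}(\phi_1\,\sigma\circ S).$$
Up to another bounded operator, this is a sum of four terms $w_jA_j$. Each $w_j$ is one of $y$, $1-y$, $y\circ S$, $1-y\circ S$, so $w_j\ge0$ on $M$. Each $A_j$ satisfies $\operatorname{Re}A_j\le C$, by the sharp Gårding inequality on the circles or on $Z_1$.

The function $\sqrt{\max(w_j,0)}$ is Hölder continuous with exponent $1/2>r$. By Schur's test, its commutator with $A_j$ is bounded on $L^2$. Moving one such factor to the right of $A_j$ gives $A\le C$.

**Symbols that are eventually constant.** In this case $A=c+A_c$, where $A_c$ comes from a compactly supported symbol. The corresponding operator $\tilde A_c\Pi$ is smoothing, and $[Q,\tilde A_c]$ is negligible. Hence $A_cK$ maps $H^{-\delta}$ to $H^\delta$.

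The left side of (3.3) equals $-2\operatorname{Im}\langle g,A_cKg\rangle$. Both sides therefore extend continuously to $g\in H^{-\delta}(M)$. If $Kg=\lambda g$, then $\langle g,A_cKg\rangle=\lambda^{-1}\langle Kg,A_cKg\rangle$ is real, and the left side vanishes. ∎

## References

[AK] R. Al-Aifari, A. Katsevich, Spectral analysis of the truncated Hilbert transform with overlap, *SIAM J. Math. Anal.* 46 (2014).

[BBKT] M. Bertola, E. Blackstone, A. Katsevich, A. Tovbis, Diagonalization of the finite Hilbert transform on two adjacent intervals: the Riemann–Hilbert approach, arXiv:1909.08870.

[BKT] M. Bertola, A. Katsevich, A. Tovbis, On the spectral properties of the Hilbert transform operator on multi-intervals, arXiv:2008.10058.

[CGM] A. Cima, A. Gasull, V. Mañosa, On Poncelet's maps, arXiv:0812.2588.

[CL] Y. Colin de Verdière, Z. Li, Internal waves in 2D domains with ergodic classical dynamics, *Probab. Math. Phys.* 5 (2024).

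[CS] Y. Colin de Verdière, L. Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, *Comm. Pure Appl. Math.* 73 (2020).

[DWZ] S. Dyatlov, J. Wang, M. Zworski, Mathematics of internal waves in a 2D aquarium, arXiv:2112.10191.

[DZ] S. Dyatlov, M. Zworski, Microlocal analysis of forced waves, *Pure Appl. Anal.* 1 (2019).

[E] G. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, AMS, 1981.

[G] I. Guarneri, Spectral properties of quantum diffusion on discrete lattices, *Europhys. Lett.* 10 (1989).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III, IV*, Springer, 1985.

[Ha] C. Hägg, An ellipse criterion for exact nonuniqueness in the planar interior Radon problem, arXiv:2608.29442.

[KP] W. Koppelman, J. D. Pincus, Spectral representations for finite Hilbert transformations, *Math. Z.* 71 (1959).

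[KT12] A. Katsevich, A. Tovbis, Finite Hilbert transform with incomplete data: null-space and singular values, *Inverse Problems* 28 (2012).

[KT16] A. Katsevich, A. Tovbis, Diagonalization of the finite Hilbert transform on two adjacent intervals, arXiv:1511.01967.

[LR] A. K. Louis, A. Rieder, Incomplete data problems in X-ray computerized tomography II, *Numer. Math.* 56 (1989).

[Ma] P. Maass, The interior Radon transform, *SIAM J. Appl. Math.* 52 (1992).

[MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[Mt] S. Matsumoto, Derivatives of rotation number of one parameter families of circle diffeomorphisms, arXiv:1103.2591.

[Q] E. T. Quinto, Singular value decompositions and inversion methods for the exterior Radon transform and a spherical transform, *J. Math. Anal. Appl.* 95 (1983).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

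[T] M. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.

[Y] J.-C. Yoccoz, Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne, *Ann. Sci. École Norm. Sup.* 17 (1984).
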